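\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{When is a symmetric plane framework\\ free of self-stress?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Fowler, Guest, Schulze and Whiteley conjectured that Laman's conditions, together with counts of fixed bars and joints, characterise the isostatic plane frameworks that are generic for the group $\cC_{2v}$ or $\cC_{3v}$. We prove this conjecture as a case of a theorem for all finite plane point groups: a symmetry-generic framework is stress-free exactly when each subframework passes the totally symmetric Maxwell count for each subgroup that preserves it. Joints and bars may lie on symmetry elements. For overbraced frameworks we also determine the independent rows in the block of each one-dimensional representation. This gives deterministic polynomial-time tests of infinitesimal rigidity for all abelian plane point groups, and of forced-symmetric infinitesimal rigidity for all plane point groups.
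\end{abstract}

\section{Introduction}

A pin-jointed framework is \emph{stress-free} if the rows of its rigidity matrix are independent, and \emph{isostatic} if it is also infinitesimally rigid. For generic plane frameworks both properties can be decided by counting (Laman, 1970). Symmetric frameworks are not generic, and we ask which counts should be used for them.

Using the symmetry-extended Maxwell rule of Fowler and Guest (2000), Connelly et al.\ (2009) showed that an isostatic plane framework has one of the groups $\cC_1$, $\cC_2$, $\cC_3$, $\cC_s$, $\cC_{2v}$, $\cC_{3v}$, and found necessary conditions on its fixed bars and joints. Schulze (2010a; 2010b) proved that for $\cC_3$, $\cC_2$ and $\cC_s$ these conditions and Laman's are sufficient, provided the joints are as generic as the symmetry allows. The corresponding statement for $\cC_{2v}$ and $\cC_{3v}$ is Conjecture~1 of Connelly et al.\ (2009). Clinch et al.\ (2020) record these cases as unresolved, and we know of no later solution.

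Subsequent work has taken two directions. \emph{Forced-symmetric} rigidity, in which only symmetric motions are considered, has been characterised for free actions of rotation and reflection groups (Malestein and Theran, 2015) and of $\cC_{nv}$ with $n$ odd (Jord\'an et al., 2016). The latter paper shows that the natural counts fail for even $n$. Infinitesimal rigidity with respect to all motions has been characterised for $\cC_s$, and for $\cC_n$ with $n=2,4,6$ or $n$ odd and below $1000$ (Schulze and Tanigawa, 2015; Ikeshita, 2015; La Porta and Schulze, 2024a; 2024b). The last of these papers shows that the counts fail for even $n\ge8$.

Here we characterise the stress-free symmetry-generic frameworks for every plane point group (Theorem~\ref{thm:main}), and deduce the conjecture (Corollary~\ref{cor:conj}). For the cyclic groups just listed the theorem overlaps with earlier work; its main content concerns the groups $\cC_{nv}$. We then show that, for overbraced frameworks and one-dimensional representations, the counts can fail only through the proportionality of two determinants, which can be tested efficiently (Theorem~\ref{thm:rank} and Corollary~\ref{cor:alg}).

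We choose the directions of the bars first and the positions of the joints afterwards. This method is due to Whiteley (1988; 1996), and is related to that of Lov\'asz and Yemini (1982). Malestein and Theran (2015) and Tanigawa (2015) adapted it to forced symmetry. The quotient graphs and vertex reductions used below follow Jord\'an et al.\ (2016) and Schulze and Tanigawa (2015). The new difficulty is that, in a two-dimensional representation, an ordinary orbit of bars gives two rows with one shared parameter, while a bar fixed by a reflection gives a single row with no parameter.

As in Connelly et al.\ (2009), joints are assumed to be distinct. Section~\ref{sec:back} sets out the necessary counts and the direction equations. Section~\ref{sec:deriv} derives conditions for these equations to be independent and to have a proper solution. Section~\ref{sec:suff} proves the theorems.

\section{Background}\label{sec:back}

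\subsection{Symmetric frameworks}

Let $\cG$ be a finite group of orthogonal maps of $T=\mathbb R^2$, acting also on a finite simple graph $G=\{J,B\}$ with $j$ joints and $b$ bars. A configuration $p:J\to T$ is \emph{symmetric} if $p(gv)=gp(v)$ for all $g$ and $v$. We assume that some symmetric configuration is injective. The symmetric configurations form a vector space, and \emph{generic} means outside a suitable proper algebraic subset.

We write $-1$ for the half-turn, $\cG_v$ and $\cG_e$ for stabilisers, and $T^{\cH}$ for the subspace fixed by a subgroup $\cH$. At most one joint is fixed by a non-trivial rotation. This \emph{central joint} $o$ is then fixed by all of $\cG$. Any other joint with non-trivial stabiliser is a \emph{mirror joint}, fixed by exactly one reflection. A \emph{mirror bar} is a bar fixed by a reflection. It lies in the mirror or is perpendicular to it, so its direction is forced. All other bars are \emph{ordinary}, and have stabiliser contained in $\{\pm1\}$.

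\subsection{Counting rules}

Let $G^*=\{J^*,B^*\}$ be a subgraph with at least one bar, invariant under $\cH\le\cG$. Let it have $j^*$ joints and $b^*$ bars, of which $j^*_g$ and $b^*_g$ are fixed by $g$. Put
\begin{equation}\label{eq:delta}
\delta_{\cH}(G^*)=\sum_{v\in J^*/\cH}\dim T^{\cH_v}-|B^*/\cH|
=\frac1{|\cH|}\sum_{g\in\cH}\bigl(j^*_g\tr g-b^*_g\bigr).
\end{equation}
In a stress-free realisation, the rigidity matrix of $G^*$ maps the $\cH$-symmetric velocities onto the $\cH$-symmetric bar extensions. The kernel of this map has dimension $\delta_{\cH}(G^*)$ and contains the $\cH$-symmetric rigid-body motions. Hence $\delta_{\cH}(G^*)$ is at least $3$, $1$, $1$, $0$ in the four cases below, which gives
\begin{align}
&\cH=\cC_1: & b^*&\le 2j^*-3,\label{eq:c1}\\
&\cH=\cC_s=\langle\sigma\rangle: & b^*+b^*_\sigma&\le 2j^*-2,\label{eq:cs}\\
&\cH=\cC_n,\ n\ge2: & b^*+b^*_2&\le 2(j^*-j^*_c)-n,\label{eq:cn}\\
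&\cH=\cC_{nv},\ n\ge2: & b^*+b^*_2+\textstyle\sum_\sigma b^*_\sigma&\le 2(j^*-j^*_c).\label{eq:cnv}
\end{align}
Here $j^*_c$ counts central joints, $b_2^*$ counts bars fixed by the half-turn of $\cH$ (zero if $n$ is odd), and the sum is over the reflections of $\cH$. These inequalities are the totally symmetric part of the rule of Fowler and Guest (2000). We say that $G$ \emph{satisfies the counts} if they hold for all $\cH$ and $G^*$.

\begin{lemma}\label{lem:counts}
Suppose that $G$ satisfies the counts, and let $G^*$ be an $\cH$-invariant subgraph with at least one bar.
\begin{enumerate}
\item[(A)] $\delta_{\cH}(G^*)\ge0$, and $\delta_{\cH}(G^*)\ge1$ if $G^*$ has no mirror bar.
\item[(B)] $\delta_{\cH}(G^*)\ge2$ if $\cH$ is generated by a reflection fixing no bar of $G^*$, or by a half-turn fixing no bar or joint of $G^*$.
\item[(C)] $\delta_{\cH}(G^*)\ge1$ if $\cH=\{\pm1,\pm\sigma\}$ for a reflection $\sigma$, no bar or joint of $G^*$ is fixed by $-1$, and no bar of $G^*$ is fixed by $-\sigma$.
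\end{enumerate}
\end{lemma}

\begin{proof}
The number $\delta_{\cH}$ is an integer, and reflections have trace zero. In (A) without mirror bars, (\ref{eq:delta}) shows that $\delta_{\cH}$ is a positive multiple of the value for the rotation subgroup of $\cH$. In (B) it equals $(2j^*-b^*)/2\ge3/2$. In (C) it equals $\delta_{\langle\sigma\rangle}/2>0$.
\end{proof}

\subsection{Direction equations}\label{sec:dir}

Give each bar $e$ a line $\ell_e=\ker\nu_e$ through the origin, with $\ell_{ge}=g\ell_e$. Mirror bars receive their forced lines, and each orbit of ordinary bars has one free parameter. The \emph{direction equations} for $q:J\to T$ are
\[
\nu_e\bigl(q(u)-q(v)\bigr)=0\qquad(e=uv\in B).
\]
If $p(u)-p(v)$ spans $\ell_e$ for every bar, their matrix is the rigidity matrix of $G(p)$, up to row scaling and a quarter-turn of each velocity.

Choose vectors $d_{uv}=-d_{vu}$ spanning the lines, with $d_{gu,gv}=gd_{uv}$. The equations become $\det(d_{uv},q(u)-q(v))=0$, and so define an equivariant map $T^J\to\mathbb R^B\otimes\det$. They are therefore independent if and only if, for each real irreducible representation $\rho$, the following \emph{$\rho$-block} has independent rows. Its unknown is an equivariant map $q:J\to W=T\otimes\rho$. Each orbit of bars, represented by $e=uv$, supplies the rows
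\begin{equation}\label{eq:true}
(\nu_e\otimes\xi)\bigl(q(u)-q(v)\bigr),
\end{equation}
where $\xi$ runs through a basis of $\{\xi\in\rho^*:\xi g=\det(g)\xi\text{ for all }g\in\cG_e\}$. An orbit with trivial stabiliser has $\dim\rho$ rows. An orbit of mirror bars has at most one, because the $(-1)$-eigenspace of a reflection on $\rho$ has dimension at most one.

\section{Derivation of conditions on the directions}\label{sec:deriv}

Fix $\rho$, and let $N$ be the kernel of the action of $\cG$ on $W$. An element of $N$ is scalar on $T$, so $N\subseteq\{\pm1\}$. If $-1\in\cG$, it acts on $\rho$ and on $W$ by a sign. For a reflection $\tau$, the fixed space $W^\tau$ has dimension $\dim\rho$.

\subsection{Networks}

A \emph{network} consists of finitely many vertices, edges and pins. An edge $(u,v;g)$ has a \emph{gain} $g\in\cG$, is identified with $(v,u;g^{-1})$, and may be a loop. A \emph{pin} is attached to a single vertex $u$. The unknown is a map $q$ from the vertices to $W$. Given a line $\ell$ for it, an edge or pin imposes the $\dim\rho$ equations
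\[
q(u)-gq(v)\in\ell\otimes\rho,\qquad\text{respectively}\qquad q(u)\in\ell\otimes\rho .
\]
\emph{Switching} replaces each $q(v)$ by $h_vq(v)$, where $h_v\in\cG$, and the gain $g$ of $(u,v;g)$ by $h_ugh_v^{-1}$. A network is \emph{balanced} if it has no pins and its gains can be switched into $N$.

For a subnetwork $Y$, always taken non-empty, let $\df Y$ be twice the number of vertices minus the number of edges and pins. If $Y$ and $Y'$ meet, then
\[
\df(Y\cup Y')+\df(Y\cap Y')=\df Y+\df Y'.
\]

\begin{lemma}\label{lem:free}
Suppose that $\df Y\ge0$ for all subnetworks $Y$, that $\df Y\ge1$ when $Y$ has no pin, and that $\df Y\ge2$ when $Y$ is balanced. Then the rows of the network are independent for generic lines.
\end{lemma}

\begin{proof}
We use two matroids on the edges and pins. The first is the graphic matroid, with pins regarded as edges to one extra vertex. The second is the frame matroid (Zaslavsky, 1991), in which a set is independent if each component contains at most one cycle or pin in total, and no balanced cycle. For a connected set on $k$ vertices, the two ranks add up to $2k$ if there is a pin, to $2k-2$ if the set is balanced, and to $2k-1$ otherwise. So no set is larger than the sum of its ranks. By the matroid partition theorem (Edmonds and Fulkerson, 1965), the edges and pins split into a set $E_1$ independent in the first matroid and a set $E_2$ independent in the second.

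It is enough to find one good choice of lines. As $E_1$ is a forest, we can give each vertex a line $d(v)$, preserved by no element of $\cG$ other than $\pm1$, so that $d(u)=gd(v)$ for every $(u,v;g)\in E_1$. Give that edge, and any pin of $E_1$ at $u$, the line $d(u)$. The rows of $E_1$ are independent, as one sees by removing leaves, and they vanish on $U=\bigoplus_v d(v)\otimes\rho$. It remains to make the rows of $E_2$ independent on $U$.

Orient $E_2$ so that each vertex is the tail of at most one edge or pin. If an edge $(u,v;g)$ has $gd(v)\ne d(u)$, give it the line $gd(v)$. Give each remaining edge or pin with tail $u$ any line other than $d(u)$. On $U$, prescribing the values of the rows then amounts to prescribing $q(u)$, except for edges with $gd(v)=d(u)$, where it prescribes $q(u)-gq(v)$. The only possible obstruction to solving these equations is a directed cycle of such edges. The product of the gains round this cycle preserves some $d(u)$ and is not in $N$, so it acts on $W$ as $-1$. The cycle thus prescribes $2q(u)$, and the system is always solvable.
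\end{proof}

In particular, a loop whose gain is a reflection $\tau$, with a generic line, says exactly that $q(u)\in W^\tau$.

\subsection{The row of a mirror bar}

Call a network \emph{sparse} if it has no pins and satisfies the hypotheses of Lemma~\ref{lem:free}. Call a subnetwork \emph{tight} if $\df Y=1$.

Fix a reflection $\sigma\in\cG$, orthogonal coordinates $x,y$ on $T$ in which its mirror is $x=0$, and a non-zero $\xi\in\rho^*$ with $\xi\sigma=-\xi$. For $w\in W$ put $\overline w=(1\otimes\xi)w\in T$. Note that $y(\overline w)=0$ for $w\in W^\sigma$. The row (\ref{eq:true}) of a bar joining $v$ to $\sigma v$ is a multiple of $y(\overline{q(v)})$.

Let $\Sigma=\langle\sigma\rangle N$. A subnetwork is \emph{flat at $v$} if it contains $v$ and its gains can be moved into $\Sigma$ by a switching with $h_v=1$.

\begin{lemma}\label{lem:key}
Let $v_0$ be a vertex of a sparse network $H$. Suppose that, for generic lines, every solution satisfies $y(\overline{q(v_0)})=0$. Then $H$ has a tight subnetwork that is flat at $v_0$.
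\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices. Since rank cannot increase under specialisation, the hypothesis holds for every choice of lines that makes the rows of $H$ independent.

\medskip\noindent
\emph{Step 1. No subnetwork $X$ with two or more vertices is balanced with $\df X=2$, or is tight with gains that can be switched into $\langle\tau\rangle N$ for a reflection $\tau$.}

Suppose otherwise, and switch the gains of $X$ into $N$ or $\langle\tau\rangle N$. Conjugating if necessary, we may do this without switching at $v_0$. The constant maps into $W$, respectively $W^\tau$, solve the equations of $X$. By Lemma~\ref{lem:free} and a dimension count, they are the only solutions. Contract $X$ to a vertex $z$, adding a loop of gain $\tau$ in the second case. The resulting network $H'$ has the same solutions as $H$.

Let $Y'\subseteq H'$ contain $z$, and form $Y$ by putting $X$ in place of $z$ and its new loop. Then $\df Y=\df Y'$, except that $\df Y=\df Y'-1$ if there is a new loop and $Y'$ omits it. In the first case $Y$ is balanced whenever $Y'$ is, and in the second a balanced $Y'$ omits the loop. Hence $H'$ is sparse. By minimality it has a tight subnetwork flat at the image of $v_0$. If this contains $z$, it must contain the new loop when there is one. It therefore gives a tight subnetwork of $H$ flat at $v_0$, a contradiction.

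\medskip\noindent
\emph{Step 2. Every vertex $v\ne v_0$ has degree at least $4$, loops counting twice.}

Suppose that $v$ has smaller degree. If it lies on at most two edges, apply Lemma~\ref{lem:free} to $v$ alone, treating its non-loop edges as pins. This shows that every solution of $H-v$ extends to $H$, and minimality gives a contradiction.

So $v$ lies on three non-loop edges $e_i=(v,u_i;g_i)$. For $i\ne k$, form $H_{ik}$ from $H-v$ by adding the edge $f_{ik}=(u_i,u_k;g_i^{-1}g_k)$. By Step~1, $f_{ik}$ is not a balanced loop. There are two cases.

(a) $H_{ik}$ is not sparse. Then some $Y_{ik}\subseteq H-v$ containing $u_i$ and $u_k$ is tight. Indeed, the only alternative is that $\df Y_{ik}=2$ and $Y_{ik}+f_{ik}$ is balanced. By Step~1 this would make $f_{ik}$ a balanced loop.

(b) $H_{ik}$ is sparse. Choose generic lines on it, with $\ell$ on $f_{ik}$. Give $e_i$ and $e_k$ the line $g_i\ell$, and give the third edge a different line. The three edges then impose the equations of $f_{ik}$ and determine $q(v)$. So the rows of $H$ are independent, and every solution of $H_{ik}$ extends to $H$. By minimality, $H_{ik}$ has a tight subnetwork flat at $v_0$, which must use $f_{ik}$. Removing $f_{ik}$ leaves $Y_{ik}\subseteq H-v$ with $\df Y_{ik}=2$, such that $Y_{ik}+v+e_i+e_k$ is flat at $v_0$.

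Two of the three pairs fall under the same case, say $12$ and $13$. Put $Y=Y_{12}\cup Y_{13}$ and $Y_0=Y_{12}\cap Y_{13}$. Since $v$ and its three edges can be added to $Y$, we have $\df Y\ge2$. In case (a), however, $\df Y=2-\df Y_0\le1$.

In case (b), $\df Y_0=4-\df Y\le2$. The component of $Y_0$ containing $v_0$ is flat at $v_0$, so is not tight, and contributes at least $2$ to $\df Y_0$. Every other component would contribute at least $1$. Thus $Y_0$ is connected and $\df Y=2$. The two switchings that establish flatness agree, up to left multiplication by elements of $\Sigma$, along the connected network $Y_0+v+e_1$. Hence $Y+v+e_1+e_2+e_3$ is flat at $v_0$. It is also tight, a contradiction.

\medskip\noindent
\emph{Step 3. The vertex $v_0$.}

If $H$ has $k$ vertices, its degrees add up to at most $4k-2$. So $v_0$ has degree at most $2$, and if its degree is $2$ then all other degrees are exactly $4$. If its degree is $0$ or $1$, some solution supported at $v_0$ has $y(\overline{q(v_0)})\neq0$, contrary to hypothesis.

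Suppose that $v_0$ carries a loop, of gain $g\notin N$. For each generic $\nu\in T^*$ there is then $\eta\in\rho^*$ with
\[
y\otimes\xi=\nu\otimes\eta-\nu g\otimes\eta g .
\]
If $g=-1$, the right side is $2\nu\otimes\eta$, which is impossible. So $\nu$ and $\nu g$ are independent. As the left side has rank one, $\eta$ is a multiple of $\xi$ and $\xi g=c\xi$ with $c=\pm1$. Moreover, $\nu(1-cg)$ is a multiple of $y$ for all generic $\nu$. This forces $cg=-\sigma$. Either $g=\sigma$, or $c=1$ and $g\sigma=-1$ acts on $\xi$ as $-1$, so that $-1\in N$. In both cases $g\in\Sigma$, and the loop is a tight subnetwork flat at $v_0$.

So, after switching, $v_0$ lies on two non-loop edges $(v_0,a;1)$ and $(v_0,a';g)$. Choose generic lines on $H-v_0$, let $q$ be a solution there, and put $P=\overline{q(a)}$ and $Q=\overline{gq(a')}$. When $q$ is extended to $v_0$, the point $\overline{q(v_0)}$ is the intersection of generic lines through $P$ and $Q$. It always satisfies $y=0$, so
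\begin{equation}\label{eq:PQ}
P=Q\quad\text{and}\quad y(P)=0 .
\end{equation}
By minimality, $H-v_0$ has a tight subnetwork flat at $a$. By Step~1, this is a single loop at $a$ with gain in $\sigma N$.

Suppose that $a'=a$. Then $a$ has no further edges, and $q(a)$ is arbitrary in $W^\sigma$. Take $q(a)=t\otimes r$, where $t\ne0$, $\sigma t=-t$, $\sigma r=-r$ and $\xi(r)=1$. By (\ref{eq:PQ}), $t=\xi(gr)\,gt$, so $g\in\{\pm1,\pm\sigma\}$. Replacing $g$ by $g\sigma$ does not change $gq(a)$, so we may assume $g=\pm1$. If $g=-1$ then $\xi(gr)=-1$, and so $g\in N$. Thus $g\in\Sigma$, and $v_0$ and $a$ span a tight subnetwork flat at $v_0$.

Finally, suppose that $a'\ne a$. Then $a$ has exactly one further edge $(a,u;h)$, with $u\ne a,v_0$. Take a solution $q$ of $H-v_0-a$ and put $R=\overline{hq(u)}$. For a generic line $\ell$ on this edge, $q$ extends to $a$, and $P-R\in\ell$. By (\ref{eq:PQ}), $Q-R\in\ell$. Neither $Q$ nor $R$ depends on $\ell$, so $R=Q$ and $y(R)=0$. Switch at $u$ to make $h=1$. By minimality, $H-v_0-a$ has a tight subnetwork flat at $u$. Adding $a$, its loop and the edge $(a,u;1)$ contradicts Step~1.
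\end{proof}

\subsection{Realising the directions}

We use the following form of Rado's theorem (Rado, 1942; Lov\'asz, 1977). Vectors chosen generically from subspaces $A_1,\dots,A_m$, one from each, are independent if and only if $\dim\sum_{i\in F}A_i\ge|F|$ for every set $F$ of indices.

For an orbit $e=uv$ of ordinary bars, let $A_e$ consist of the functionals $p\mapsto\nu(p(u)-p(v))$, $\nu\in T^*$, on symmetric configurations. For a set $F$ of such orbits put $f(F)=\dim\sum_{e\in F}A_e$. The common kernel of these functionals consists of the configurations that are constant on each component of the graph spanned by $F$. Therefore
\begin{equation}\label{eq:f}
f(F)=\sum_K\Bigl(\sum_{v\in J(K)/\cH}\dim T^{\cH_v}-\dim T^{\cH}\Bigr),
\end{equation}
where $K$ runs through representatives of the orbits of components, and $\cH$ is the stabiliser of $K$. For free actions this is the count of Tanigawa (2015).

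\begin{lemma}\label{lem:real}
Let $I$ be a set of orbits of ordinary bars, with $|F|<f(F)$ for every non-empty $F\subseteq I$. For generic lines on $I$, there is an injective symmetric configuration whose bars in $I$ are parallel to those lines.
\end{lemma}

\begin{proof}
Let $\varphi$ be a non-zero functional on symmetric configurations. Rado's condition holds for the spaces $A_e$, $e\in I$, together with the span of $\varphi$. So, for generic lines, $\varphi$ does not vanish on all symmetric solutions of the direction equations of $I$. Apply this, for each pair of joints $u\ne v$, to a coordinate of $p(u)-p(v)$ that is not identically zero. A generic solution is then injective.
\end{proof}

\section{Sufficient conditions}\label{sec:suff}

\subsection{Conditions for stress-free frameworks}

\begin{theorem}\label{thm:main}
Let $\cG$ be any finite plane point group, and let $p$ be a generic symmetric configuration of $G$. Then $G(p)$ is stress-free if and only if (\ref{eq:c1})--(\ref{eq:cnv}) hold for every subgroup $\cH$ of $\cG$ and every $\cH$-invariant subgraph with at least one bar.
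\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{sec:back}. Suppose that $G$ satisfies the counts. For a non-empty set $F$ of orbits of ordinary bars, (\ref{eq:f}) gives
\[
f(F)-|F|=\sum_K\bigl(\delta_{\cH}(K)-\dim T^{\cH}\bigr).
\]
Each term is positive: use (\ref{eq:c1}) if $\cH$ is trivial, Lemma~\ref{lem:counts}(B) if $\cH=\cC_s$, and Lemma~\ref{lem:counts}(A) otherwise. By Lemma~\ref{lem:real}, generic lines are realised by an injective symmetric configuration, whose mirror bars automatically have the correct lines. It is therefore enough to prove that each $\rho$-block has independent rows for generic lines. Fix $\rho$. If there is a central joint, we restrict attention to maps with $q(o)=0$, which is sufficient.

\medskip\noindent
\emph{The quotient network.} Form a network $H$ whose vertices are representatives of the orbits of non-central joints. Changing representatives is switching. At a mirror joint fixed by $\tau$, add a \emph{mirror loop} of gain $\tau$. The mirror loops cut out exactly the equivariant maps. Each orbit of bars contributes one further element, as follows.
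\begin{itemize}
\item A bar at $o$, or a bar fixed by the half-turn, gives a pin at a non-central end.
\item Any other bar $\{u,gv\}$ gives an edge $(u,v;g)$, which is \emph{marked} if the bar is a mirror bar. If the reflection $\sigma$ exchanges its ends, we take this edge to be the loop $(u,u;\sigma)$.
\end{itemize}
A marked edge that comes from a bar lying in a mirror joins two distinct vertices, both mirror joints. Indeed, if its ends were in the same orbit, the bar would be fixed by the half-turn.

Call the rows (\ref{eq:true}) and the rows of the mirror loops the \emph{true rows}. We must show that they are independent. Up to adding rows of mirror loops at its ends, the true rows of an orbit are independent combinations of the rows of its edge or pin, taken with a generic line. This is immediate for ordinary bars. For a marked loop, the row $y\otimes\xi$ is non-zero and vanishes on $W^\sigma$, so it is a combination of the rows of the loop. For a bar lying in the mirror of $\sigma$, the row $x\otimes\xi$ is non-zero on $W^\sigma$, and the rows of a generic line restrict to a basis of the dual of $W^\sigma$. Consequently, to prove independence, we may replace the true rows of any orbits by the rows of their edges or pins.

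If $Y\subseteq H$ contains all mirror loops at its vertices, then $\df Y$ is the value of $\delta_{\cG}$ on the subgraph that $Y$ represents. Adding loops lowers $\df$, and the case with no bars is trivial. So Lemma~\ref{lem:counts}(A) gives the first two of the following statements, valid for all $Y\subseteq H$.
\begin{enumerate}
\item[(i)] $\df Y\ge0$.
\item[(ii)] $\df Y\ge1$ if $Y$ has no pins and no marked edges.
\item[(iii)] $\df Y\ge2$ if $Y$ is balanced.
\end{enumerate}
For (iii), suppose that $Y$ has $m$ mirror joints. It contains no loop whose gain is a reflection. Adding its mirror loops gives $\df Y\ge m$ by (i), and $\df Y\ge m+1$ by (ii) if there is no marked edge. A marked edge forces $m\ge2$, so this settles the case $m\ge1$. If $m=0$, switch the gains into $N$. Then $Y$ is the quotient of a subgraph of $G$ on whose joints and bars $N$ acts freely, and (\ref{eq:c1}) or Lemma~\ref{lem:counts}(B) applies.

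\medskip\noindent
\emph{Reduction to minimal pieces.} Consider the minimal pin-free subnetworks of $H$ with $\df=0$. By (i), two of them that meet have an intersection with $\df=0$, and so coincide. Let $X_0$ be their union, which may be empty. Again by (i), every edge or pin with all its ends in $X_0$ belongs to $X_0$.

Setting $q=0$ on $X_0$ deletes $X_0$ and turns the edges leaving it into pins. The remaining network satisfies the hypotheses of Lemma~\ref{lem:free}. The first follows by adding $X_0$ back and using (i), the second by the choice of $X_0$, and the third by (iii). The true rows of $X_0$ involve only its own vertices. It therefore remains to prove that the true rows of each minimal piece $X$ are independent.

\medskip\noindent
\emph{A minimal piece.} By (ii), $X$ contains a marked edge $e$, belonging to a reflection $\sigma$. Every proper subnetwork of $X$ is sparse, so the rows of $X-e$ are independent for generic lines. We are done unless $e$ has a true row and this row vanishes on all solutions of $X-e$. Assume that it does.

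If $e$ is a loop at $v_0$, Lemma~\ref{lem:key} gives a tight subnetwork $Y$ of $X-e$ flat at $v_0$. Otherwise, choose representatives so that $e=(u,v;1)$, with both ends fixed by $\sigma$. On solutions of $X-e$, the points $\overline{q(u)}$ and $\overline{q(v)}$ have $y=0$, and by assumption they have the same $x$-coordinate. Add a new vertex $v_0$, joined to $u$ and $v$ by edges of gain $1$. The network is still sparse, and its solutions have $\overline{q(v_0)}=\overline{q(u)}$. Lemma~\ref{lem:key} gives a tight subnetwork flat at $v_0$. By sparsity this contains both new edges, and deleting $v_0$ leaves a tight subnetwork $Y$ of $X-e$.

In either case $\df(Y+e)=0$, and the gains of $Y+e$ can be switched into $\Sigma$. By minimality $Y+e=X$. After switching, $X$ is the quotient by $\Sigma$ of a $\Sigma$-invariant subgraph $G^*$ with $\delta_\Sigma(G^*)=0$. This subgraph has no central joint and no bar fixed by the half-turn. If $N$ is trivial, this contradicts (\ref{eq:cs}). Thus $\Sigma=\{\pm1,\pm\sigma\}$. By Lemma~\ref{lem:counts}(C), applied to both reflections, $X$ has marked edges belonging to $\sigma$ and marked edges belonging to $-\sigma$.

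The restriction of $\rho$ to $\Sigma$ is a sum of one-dimensional representations $\chi$ with $\chi(-1)=-1$, and the true rows of $X$ split accordingly. For each $\chi$, one of the reflections $\pm\sigma$ acts trivially, and its marked edges have no row in that part. The rows in that part thus come from a proper, and hence sparse, subnetwork of $X$. The kernel of $\Sigma$ on $T\otimes\chi$ is again $N$, so Lemma~\ref{lem:free}, applied to $\Sigma$ and $\chi$, shows that these rows are independent.
\end{proof}

\subsection{Conditions for isostatic frameworks}

Unstarred symbols below refer to the whole graph.

\begin{corollary}[Conjecture 1 of Connelly et al., 2009]\label{cor:conj}
Let $\cG$ be $\cC_{2v}$ or $\cC_{3v}$, and let $p$ be a generic symmetric configuration. Then $G(p)$ is isostatic if and only if $b=2j-3$, every subgraph with a bar has $b^*\le2j^*-3$, each reflection has $b_\sigma=1$, and
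\[
b_2=1\ \text{ for }\cC_{2v},\qquad\qquad j_c=0\ \text{ for }\cC_{3v}.
\]
\end{corollary}

\begin{proof}
Necessity is due to Connelly et al.\ (2009). For sufficiency, we first check that $j_c=0$ also holds for $\cC_{2v}$. The unique bar fixed by the half-turn is fixed by the whole group, so all other bars lie in orbits of size $4$. Then $2j-3\equiv1\pmod4$, so $j$ is even. The half-turn pairs off the non-central joints, and hence $j_c=0$.

For both groups, each of $b_2^*$ and $b_\sigma^*$ is at most $1$, and their total in (\ref{eq:cnv}) is at most $3$. So (\ref{eq:cs})--(\ref{eq:cnv}) follow from (\ref{eq:c1}). By Theorem~\ref{thm:main}, the rigidity matrix has rank $b=2j-3$.
\end{proof}

The same argument recovers Schulze's theorems for $\cC_2$, $\cC_3$ and $\cC_s$.

\subsection{Overbraced frameworks}

We now allow $G$ to violate the counts. The directions of its bars then need not be generic, but enough of their structure can be described to treat one-dimensional representations.

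Let $\chi$ be a one-dimensional complex representation of $\cG$, and define the $\chi$-block as in Section~\ref{sec:dir}, over $\mathbb C$. An orbit $e$ has one row if $\chi=\det$ on $\cG_e$, and none otherwise. Because of the quarter-turn, the block $\chi=\det$ is the totally symmetric block of the rigidity matrix.

For a set $F$ of orbits that have rows, let $f_\chi(F)$ be the dimension of the span of all these rows as the lines of the ordinary bars vary. If $F$ consists of ordinary bars, $f_\chi(F)$ is given by (\ref{eq:f}) with $T\otimes\chi$ in place of $T$, and
\begin{equation}\label{eq:compare}
f_\chi(F)\le f(F).
\end{equation}
Indeed, the two fixed spaces have equal dimension for a trivial or reflection subgroup. If $\cH$ contains a non-trivial rotation, then $T^{\cH}=0$, while the subtracted term $\dim(T\otimes\chi)^{\cH}$ is non-negative and cancels the term of the central joint if $K$ contains it.

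Call a non-empty set $X$ of orbits of ordinary bars \emph{critical} if $|X|=f(X)$ and $|F|<f(F)$ for all non-empty $F\subsetneq X$. If also $f_\chi(X)=|X|$, write the rows of $X$ in a fixed basis of the space defining $f_\chi(X)$. They form a square matrix. Its determinant $D_X^\chi$ is a polynomial that is linear in each normal $\nu_e$, $e\in X$, and is defined up to a non-zero scalar. We write $D_X$ for this determinant when $\chi$ is trivial.

\begin{theorem}\label{thm:rank}
Let $\cG$ be any finite plane point group, and let $I$ be a set of orbits of bars that have rows in the $\chi$-block. At a generic symmetric configuration, these rows are independent if and only if
\begin{enumerate}
\item[(i)] $|F|\le f_\chi(F)$ for all $F\subseteq I$; and
\item[(ii)] there is no critical set $X\subseteq I$ for which $D^\chi_X$ is a scalar multiple of $D_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
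Condition (i) is clearly necessary, so assume it. Let $I_0$ be the set of ordinary orbits in $I$. By (\ref{eq:compare}), $|F|\le f(F)$ for all $F\subseteq I_0$. As $f$ is submodular, the sets giving equality are closed under intersection. The critical sets $X_1,\dots,X_r$ in $I_0$ are the minimal non-empty such sets, so they are disjoint. Each has $f_\chi(X_i)=|X_i|$, and Rado's theorem shows that $D_{X_i}$ and $D^\chi_{X_i}$ are non-zero.

Let $Z\subseteq(\mathbb{CP}^1)^{I_0}$ be the Zariski closure of the set of line assignments that come from injective symmetric configurations. It is irreducible. A configuration solves its own direction equations and is not constant on any bar, so every $D_{X_i}$ vanishes on $Z$. If we delete any one orbit from each $X_i$, the rest of $I_0$ satisfies the hypothesis of Lemma~\ref{lem:real}. Thus $Z$ projects onto the remaining $|I_0|-r$ factors.

It follows that $D_{X_i}$ is irreducible. Otherwise its factors would involve disjoint sets of normals, and one factor would vanish on $Z$ while omitting some orbit of $X_i$, contrary to the projection property. So the equations $D_{X_1}=\dots=D_{X_r}=0$ define a product of irreducible hypersurfaces and projective lines. This product is irreducible of dimension $|I_0|-r$, and hence equals $Z$.

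The polynomials $D^\chi_{X_i}$ and $D_{X_i}$ have the same degree in each normal. So $D^\chi_{X_i}$ vanishes on $Z$ exactly when the two are proportional, and (ii) is necessary. If (ii) holds, then at a generic point of $Z$ the rows of each $X_i$ span the whole space defining $f_\chi(X_i)$. The lines outside the $X_i$ are generic. The rows of $I$ therefore have the same rank as when all ordinary lines are generic, and this rank is $|I|$ by (i) and Rado's theorem.
\end{proof}

Condition (ii) cannot be dropped. Take $\cC_{2v}$ and the graph $K_{4,4}$, each side being one orbit of joints. The four orbits of bars form a critical set $X$. Number them by their gains $1,\sigma,-\sigma,-1$, and write $\nu_i=(\alpha_i,\beta_i)$ in axes along the mirrors. Both $D_X$ and $D_X^{\det}$ are multiples of
\[
\alpha_1\alpha_4\beta_2\beta_3-\alpha_2\alpha_3\beta_1\beta_4 .
\]
This is Bottema's mechanism, the basic counterexample to the counts discussed by Jord\'an et al.\ (2016).

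\begin{corollary}\label{cor:alg}
For each plane point group and each one-dimensional $\chi$, the rank of the $\chi$-block at a generic symmetric configuration can be computed in deterministic polynomial time. In particular, this applies to forced-symmetric infinitesimal rigidity for every plane point group, and to the rank of the whole rigidity matrix for $\cC_s$, $\cC_{2v}$ and every $\cC_n$.
\end{corollary}

\begin{proof}
By the greedy algorithm, it suffices to test the conditions of Theorem~\ref{thm:rank}. We use the polynomial algorithms for submodular minimisation and matroid intersection (Schrijver, 2003). The values of $f$ and $f_\chi$ are ranks of explicit matrices over a fixed cyclotomic field, so submodular minimisation tests (i). It also finds, for each $e\in I_0$, the smallest set $F\ni e$ with $|F|=f(F)$, if there is one. The minimal sets so found are the critical sets.

For a critical set $X$, matroid intersection finds a choice of coordinate normals at which $D_X\ne0$. Evaluating both determinants there gives the only possible constant of proportionality. We absorb this constant into a row and put $\nu_e=(1,t_e)$, so that each variable occurs in one row of each matrix. Chatterjee et al.\ (2024, Theorem~1.3) give a deterministic polynomial-time algorithm that decides, over any field, whether
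\[
\det\Bigl(M_0+\sum_e t_eM_e\Bigr)=\det\Bigl(M'_0+\sum_e t_eM'_e\Bigr)
\]
when all $M_e$ and $M'_e$ have rank at most one. This tests (ii). Finally, for an abelian group the rank of the rigidity matrix is the sum of the ranks of the $\chi$-blocks.
\end{proof}

Theorem~\ref{thm:main} settles the existence of a self-stress for all plane point groups, but we have not determined the number of self-stresses in every case. The blocks of two-dimensional representations of $\cC_{nv}$, $n\ge3$, remain untreated for overbraced frameworks, and we have not classified the graphs that fail condition (ii) of Theorem~\ref{thm:rank}. The three-dimensional questions of Connelly et al.\ (2009) are not addressed here.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

Chatterjee, A., Ghosh, S., Gurjar, R. and Raj, R., 2024. Characterizing and testing principal minor equivalence of matrices. \texttt{arXiv:2410.01961}.

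Clinch, K., Nixon, A., Schulze, B. and Whiteley, W., 2020. Pairing symmetries for Euclidean and spherical frameworks. Discrete and Computational Geometry 64, 483--518.

Connelly, R., Fowler, P.W., Guest, S.D., Schulze, B. and Whiteley, W.J., 2009. When is a symmetric pin-jointed framework isostatic? International Journal of Solids and Structures 46, 762--773. \texttt{arXiv:0803.2325}.

Edmonds, J. and Fulkerson, D.R., 1965. Transversals and matroid partition. Journal of Research of the National Bureau of Standards 69B, 147--153.

Fowler, P.W. and Guest, S.D., 2000. A symmetry extension of Maxwell's rule for rigidity of frames. International Journal of Solids and Structures 37, 1793--1804.

Ikeshita, R., 2015. Infinitesimal rigidity of symmetric frameworks. Master's thesis, University of Tokyo.

Jord\'an, T., Kaszanitzky, V.E. and Tanigawa, S., 2016. Gain-sparsity and symmetry-forced rigidity in the plane. Discrete and Computational Geometry 55, 314--372.

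Laman, G., 1970. On graphs and rigidity of plane skeletal structures. Journal of Engineering Mathematics 4, 331--340.

La Porta, A. and Schulze, B., 2024a. Rigidity of symmetric frameworks with non-free group actions on the vertices. \texttt{arXiv:2407.13612}.

La Porta, A. and Schulze, B., 2024b. Generic infinitesimal rigidity for rotational groups in the plane. \texttt{arXiv:2410.07931}.

Lov\'asz, L., 1977. Flats in matroids and geometric graphs. In: Combinatorial Surveys, Academic Press, 45--86.

Lov\'asz, L. and Yemini, Y., 1982. On generic rigidity in the plane. SIAM Journal on Algebraic and Discrete Methods 3, 91--98.

Malestein, J. and Theran, L., 2015. Frameworks with forced symmetry I: reflections and rotations. Discrete and Computational Geometry 54, 339--367.

Rado, R., 1942. A theorem on independence relations. Quarterly Journal of Mathematics 13, 83--89.

Schrijver, A., 2003. Combinatorial Optimization: Polyhedra and Efficiency. Springer, Berlin.

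Schulze, B., 2010a. Symmetric versions of Laman's theorem. Discrete and Computational Geometry 44, 946--972.

Schulze, B., 2010b. Symmetric Laman theorems for the groups $\cC_2$ and $\cC_s$. Electronic Journal of Combinatorics 17, R154.

Schulze, B. and Tanigawa, S., 2015. Infinitesimal rigidity of symmetric bar-joint frameworks. SIAM Journal on Discrete Mathematics 29, 1259--1286.

Tanigawa, S., 2015. Matroids of gain graphs in applied discrete geometry. Transactions of the American Mathematical Society 367, 8597--8641.

Whiteley, W., 1988. The union of matroids and the rigidity of frameworks. SIAM Journal on Discrete Mathematics 1, 237--255.

Whiteley, W., 1996. Some matroids from discrete applied geometry. Contemporary Mathematics 197, 171--311.

Zaslavsky, T., 1991. Biased graphs II: the three matroids. Journal of Combinatorial Theory, Series B 51, 46--72.

\endgroup
\end{document}
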